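\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbf K}
\newcommand{\GG}{\mathbf G}
\newcommand{\CC}{\mathbf C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The cohomology rings of acyclic cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomology ring of every acyclic cluster variety, smooth or singular, with coefficients in any commutative ring. If the exchange matrix has really full rank, the answer is the cohomology of a quotient of a Koszul complex over the Stanley--Reisner ring of the independence complex. The obvious multiplication on this complex gives the cup product when $2$ is invertible. Over $\Z$ and $\Z/2$ it has to be twisted. It follows that the complex used by Lam and Speyer to find the mixed Hodge numbers also computes integral cohomology, and that for quivers their curious Poincar\'e symmetry extends to torsion.
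\end{abstract}

\maketitle

\section{Introduction}

Let $\tilde B=(b_{ai})$ be an integer $r\times n$ matrix whose upper $n\times n$ block $B$ is skew-symmetrizable. Draw an arrow $i\to j$ whenever $b_{ij}>0$, and assume that the resulting graph on $[n]=\{1,\dots,n\}$ has no oriented cycle. The \emph{acyclic cluster variety} $X\subset\C^n\times(\C^\times)^{r-n}\times\C^n$ is defined by the equations
\begin{equation}\label{eq:exchange}
 x_ix_i'=P_i^+ + P_i^-\quad(i\in[n]),\qquad
 P_i^\pm=\prod_{a=1}^r x_a^{\max(\pm b_{ai},0)}.
\end{equation}
Its coordinate ring is the cluster algebra of $\tilde B$ with inverted frozen variables \cite[Thm.~1.20, Cor.~1.21]{BFZ}. Examples are all cluster varieties of finite type, among them the reduced double Bruhat cells $L^{c,c^{-1}}$ of Coxeter elements \cite{YZ}.

Let $M$ be the character lattice of $(\C^\times)^r$, and let $N=\Z^r$ be its dual, with standard basis $e_1,\dots,e_r$. The columns of $\tilde B$ are the characters $\chi_i=P_i^+/P_i^-\in M$. One says that $\tilde B$ has \emph{full rank} if they are linearly independent, and \emph{really full rank} if they extend to a basis of $M$. Without a rank assumption $X$ can be singular. The subsets of $[n]$ spanning no arrow form the \emph{independence complex} $\Sigma$.

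The systematic study of $H^*(X)$ began with Lam and Speyer. For full rank they proved a curious Lefschetz theorem and described the top weight part of each rational cohomology group \cite{LS1}. For really full rank they obtained all mixed Hodge numbers from a Gysin complex indexed by $\Sigma$ \cite{LS2}. More recently, Hlavinka has studied Chow groups and rational motives \cite{Hl1}, Liu and Liu have computed cellular $\mathbb A^1$-chain complexes and the integral cohomology of the real locus \cite{LL}, and Zhang has worked out some singular examples \cite{Zhang}. As far as we know, no general description of the integral cohomology groups of $X$ has been given, and none of the cup product for any coefficients. We provide both.

Let $\kk$ be a commutative ring, and suppose first that $\tilde B$ has really full rank. We write $\kk[\Sigma]$ for the Stanley--Reisner ring. It has generators $t_1,\dots,t_n$ of degree $2$ and a relation $t_it_j=0$ for every arrow $i\to j$. Placing $M$ in degree $1$, we form the commutative differential graded algebra (dga)
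\begin{equation}\label{eq:K-intro}
 \KK=\bigl(\Lambda M\otimes\kk[\Sigma]\bigr)\big/(t_1\chi_1,\dots,t_n\chi_n),
 \qquad dw=\sum_{i=1}^n w(e_i)\,t_i\quad(w\in M),
\end{equation}
with $dt_i=0$.

\begin{theorem}\label{thm:untwisted}
If $\tilde B$ has really full rank and $2$ is a unit in $\kk$, then $H^*(X;\kk)$ and $H^*(\KK)$ are isomorphic as graded $\kk$-algebras.
\end{theorem}

The assumption on $\kk$ cannot be dropped.

\begin{example}\label{ex:intro}
The Kronecker quiver with principal coefficients gives the variety
\[
 x_1x_1'=x_3+x_2^2,\qquad x_2x_2'=x_1^2x_4+1,\qquad x_3x_4\ne0.
\]
Its mod $2$ Betti numbers are $1,2,3,3,1$. The cup product $H^1\otimes H^2\to H^3$ is surjective, whereas the corresponding product in $H^*(\KK)$ has rank $2$. We verify this in Section~\ref{sec:examples}, where we also give an example over $\Z$.
\end{example}

To correct the product, extend $\chi_1,\dots,\chi_n$ to a basis $\chi_1,\dots,\chi_r$ of $M$. Put $v_i^a=\chi_a(e_i)$ and
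\begin{equation}\label{eq:q}
 q_{aa}=\sum_{i=1}^n\binom{v_i^a}{2}t_i,\qquad
 q_{ab}=\sum_{i=1}^n v_i^av_i^b\,t_i\quad(a>b).
\end{equation}
Let $\mu$ be the ordinary multiplication and $\iota_a$ the contraction $\partial/\partial\chi_a$. Then
\begin{equation}\label{eq:star-intro}
 c*c'=\mu\prod_{a\ge b}\bigl(1+q_{ab}\,\iota_a\otimes\iota_b\bigr)(c\otimes c')
\end{equation}
defines a second dga structure on $\KK$. For instance, $\chi_a*\chi_b=\chi_a\chi_b-q_{ab}$ for $a\ge b$. Up to the sign of the $t_i$, formulas \eqref{eq:q} and \eqref{eq:star-intro} are those introduced by Franz for smooth toric varieties \cite[Sec.~7]{Franz}. He also showed that in that setting the twist can be removed once $2$ is inverted.

\begin{theorem}\label{thm:twisted}
If $\tilde B$ has really full rank, then for every commutative ring $\kk$ there is an isomorphism of graded $\kk$-algebras $H^*(X;\kk)\cong H^*(\KK,*)$.
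\end{theorem}

In particular, the integral form of the Lam--Speyer complex computes $H^*(X;\Z)$, see Proposition~\ref{prop:gysin}. For skew-symmetric $B$ we deduce an integral curious Poincar\'e symmetry in Corollary~\ref{cor:symmetry}.

Theorem~\ref{thm:twisted} is a special case of our main result, Theorem~\ref{thm:main}, which makes no assumption on the rank and includes the singular varieties. There the coefficients of $\KK$ become functions on a finitely generated abelian group $\Gamma$, and the integers in \eqref{eq:K-intro} and \eqref{eq:q} become explicit difference operators. One can take $\Gamma$ finite for full rank and trivial for really full rank.

The proof cuts a compact model of $X$ into pieces whose components are homotopy equivalent to tori. We resolve the group rings of all pieces compatibly by Tate's construction, write down a diagonal on these resolutions, and compare it with the Alexander--Whitney diagonal by acyclic models.

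\section{Tate resolutions}\label{sec:tate}

Chain complexes are over $\Z$ unless stated otherwise, and $C(-)$ denotes singular chains. For cochains we use the conventions $(dc)(x)=c(dx)$ and $(c\otimes c')(x\otimes y)=c(x)c'(y)$. Tensor products of algebras and of operators follow the Koszul sign rule.

Fix linearly independent vectors $v_1,\dots,v_n\in\Z^m$. A pair $(\sigma,S)$ with $\sigma\subset[n]$ and $S\subset[m]$ is \emph{admissible} if $v_i\in\Z^S$ for all $i\in\sigma$. We order admissible pairs by componentwise inclusion and set
\[
 G(\sigma,S)=\Z^S/\langle v_i:i\in\sigma\rangle .
\]
In group rings, the image of the $a$-th basis vector of $\Z^m$ is written $z_a$, and that of $v=(v^1,\dots,v^m)$ is written $z^v$. For $k\in\Z$ and $v\in\Z^m$ we define Laurent polynomials
\[
 [k]_z=\frac{z^k-1}{z-1},\qquad
 p_a(v)=z_1^{v^1}\cdots z_{a-1}^{v^{a-1}},\qquad
 D_a(v)=p_a(v)\,[v^a]_{z_a}.
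\]
The $D_a(v)$ are the Fox derivatives of the word $z_1^{v^1}\cdots z_m^{v^m}$. They satisfy
\begin{equation}\label{eq:telescope}
 (z_a-1)D_a(v)=p_{a+1}(v)-p_a(v),\qquad p_1(v)=1,\quad p_{m+1}(v)=z^v.
\end{equation}

Let $F(\sigma,S)$ be the dga obtained from $\Z[G(\sigma,S)]$ by adjoining exterior variables $\epsilon_a$ of degree $1$ for $a\in S$ and divided power variables $\theta_i$ of degree $2$ for $i\in\sigma$, with
\begin{equation}\label{eq:dF}
 d\epsilon_a=z_a-1,\qquad d\theta_i=\sum_a D_a(v_i)\,\epsilon_a .
\end{equation}
The second formula only involves indices in the support of $v_i$. As a module over the group ring, $F(\sigma,S)$ is free on the monomials $\theta^{(\alpha)}\epsilon_A$ with $\supp\alpha\subset\sigma$ and $A\subset S$, where the factors of $\epsilon_A$ are in increasing order.

\begin{lemma}\label{lem:tate}
$F(\sigma,S)$ is a free resolution of the trivial $G(\sigma,S)$-module $\Z$.
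\end{lemma}

\begin{proof}
We use \cite[Thm.~4]{Tate}: if $(g_a)$ and $(f_i)$ are regular sequences in a Noetherian ring $R$ and $f_i=\sum c_{ia}g_a$, then adjoining to $R/(f)$ exterior variables with $d\epsilon_a=g_a$ and divided power variables with $d\theta_i=\sum c_{ia}\epsilon_a$ gives a free resolution of $R/(g)$. Take $R=\Z[\Z^S]$, $g_a=z_a-1$ and $f_i=z^{v_i}-1$. By \eqref{eq:telescope} we may take $c_{ia}=D_a(v_i)$. The sequence $(f_i)$ is regular because each $v_i$ has infinite order modulo the preceding ones.
\end{proof}

By a \emph{system} we mean a family of augmented non-negative complexes $A(\sigma,S)$ of $G(\sigma,S)$-modules, functorial in the admissible pair with respect to equivariant maps. Morphisms and homotopies of systems are required to be natural and equivariant, and morphisms to preserve augmentations. A system is \emph{acyclic} if each $A(\sigma,S)$ resolves $\Z$. The following is an instance of the method of acyclic models \cite{EM}.

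\begin{lemma}\label{lem:models}
For every acyclic system $A$ there is a morphism $F\to A$, and any two are homotopic. The same holds over $\Z[\frac12]$.
\end{lemma}

\begin{proof}
Each monomial $x=\theta^{(\alpha)}\epsilon_J$ occurs for a smallest admissible pair, namely $\sigma=\supp\alpha$ and $S=J\cup\bigcup_{i\in\sigma}\supp v_i$. Suppose that a morphism $\phi$ has been defined in degrees below $|x|$. By acyclicity we can choose $\phi(x)\in A(\sigma,S)$ with boundary $\phi(dx)$, or with augmentation $1$ if $x=1$. These choices extend uniquely to larger pairs and to multiples by the group ring. A homotopy $h$ between $\phi$ and $\psi$ is constructed in the same way, by choosing $h(x)\in A(\sigma,S)$ with boundary $\phi(x)-\psi(x)-h(dx)$.
\end{proof}

We now define a diagonal on $F$. In $F\otimes F$ we abbreviate $x'=x\otimes1$ and $x''=1\otimes x$. For $k\in\Z$ let $c_k(z',z'')$ be the Laurent polynomial determined by the first of the equations
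\begin{equation}\label{eq:ck}
 (z''-1)\,c_k=[k]_{z'z''}-[k]_{z'},\qquad
 (z'-1)\,c_k=z'^{\,k}[k]_{z''}-z'[k]_{z'z''}.
\end{equation}
The second one follows on multiplying it by $z''-1$. Setting $z'=1$ in the first and differentiating at $z''=1$ gives $c_k(1,1)=\binom k2$. Put
\begin{equation}\label{eq:Cab}
\begin{aligned}
 C_{aa}(v)&=p_a(v)'\,p_a(v)''\,c_{v^a}(z_a',z_a''),\\
 C_{ab}(v)&=D_a(v)'\,D_b(v)''\qquad(a>b),
\end{aligned}
\end{equation}
and $\omega_i=\sum_{a\ge b}C_{ab}(v_i)\,\epsilon_a'\epsilon_b''$. Again only indices in the support of $v_i$ appear in $\omega_i$.

\begin{lemma}\label{lem:diagonal}
There is a multiplicative morphism of systems $\Delta\colon F\to F\otimes F$ with
\[
 \Delta z_a=z_a'z_a'',\qquad
 \Delta\epsilon_a=\epsilon_a'+z_a'\epsilon_a'',\qquad
 \Delta\theta_i=\theta_i'+\theta_i''-\omega_i .
\]
\end{lemma}

\begin{proof}
The formulas define natural algebra maps over $\Q$. Since $\omega_i$ is a sum of commuting elements of square zero, all $\omega_i^k/k!$ are integral. Hence $\Delta$ is defined over $\Z$. It remains to check $d\Delta=\Delta d$ on generators. For $\epsilon_a$ both sides equal $z_a'z_a''-1$.

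For $\theta_i$ we omit the argument $v=v_i$ from the notation. We have
\[
 d\omega_i=\sum_{a\ge b}C_{ab}\bigl((z_a'-1)\epsilon_b''-(z_b''-1)\epsilon_a'\bigr).
\]
By \eqref{eq:telescope} and \eqref{eq:ck}, the coefficients of $\epsilon_a'$ and $\epsilon_b''$ are, respectively,
\begin{align*}
 -D_a'(p_a''-1)-(\Delta D_a-D_a'p_a'')&=D_a'-\Delta D_a,\\
 \bigl((z^v)'-p_{b+1}'\bigr)D_b''+(p_{b+1}'D_b''-z_b'\,\Delta D_b)&=(z^v)'D_b''-z_b'\,\Delta D_b .
\end{align*}
As $z^v=1$, this says $d\omega_i=d\theta_i'+d\theta_i''-\Delta d\theta_i$, which is the claim.
\end{proof}

\section{A compact model}\label{sec:model}

Let $D\subset\C$ be the closed unit disc. If $i\in\tau\in\Sigma$, then the monomials $P_i^\pm$ and $\chi_i$ do not involve any $x_j$ with $j\in\tau$. For $\sigma\subset\tau\in\Sigma$ we can therefore define
\[
 Y(\sigma,\tau)=\bigl\{\,x\in D^\sigma\times(S^1)^{[r]\setminus\sigma}:\chi_i(x)=-1\text{ for }i\in\tau\,\bigr\},
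 \qquad Y=\bigcup_{\sigma\in\Sigma}Y(\sigma,\sigma).
\]
At a point of $Y$ we have $|x_i|=1$ or $P_i^++P_i^-=0$ for each $i$. Setting $x_i'=\bar x_i(P_i^++P_i^-)$ thus embeds $Y$ in $X$. Tori with families of discs attached in this way are familiar as Lagrangian skeleta in cluster theory, compare \cite{STW,GL,Hl2}. We need the following statement for an arbitrary matrix $\tilde B$.

\begin{proposition}\label{prop:model}
The restriction $H^*(X;\kk)\to H^*(Y;\kk)$ is an isomorphism.
\end{proposition}

\begin{proof}
We start with the standard observation that at any point of $X$ the set of $i$ with $x_i=0$ belongs to $\Sigma$. Otherwise the acyclic graph on this set has a source $i$ that is not isolated. Then exactly one of $P_i^\pm$ vanishes, contradicting \eqref{eq:exchange}.

Hence the open sets $U_I=\{x_j\ne0\text{ for }j\notin I\}$ with $I\in\Sigma$ cover $X$. The sets $Y_I=\{x\in Y:|x_j|=1\text{ for }j\notin I\}\subset U_I$ cover $Y$, and they are subcomplexes of a semialgebraic triangulation. We have $U_I\cap U_J=U_{I\cap J}$ and $Y_I\cap Y_J=Y_{I\cap J}$. By Mayer--Vietoris it is enough to treat each inclusion $Y_I\subset U_I$.

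Let $W=(\C^\times)^{[r]\setminus I}$. Eliminating $x_j'$ for $j\notin I$ and putting $y_i=x_i'/P_i^-$, we get
\[
 U_I=\bigl\{\,(s,x,y)\in W\times\C^I\times\C^I: x_iy_i=1+\chi_i(s)\text{ for }i\in I\,\bigr\}.
\]
Consider the subsets
\[
 Q=\{|x|=1\}\cup(D\times D),\qquad Q_0=\{|x|=1\}\cup(D\times0)
\]
of $\C^2$. Let $Z\subset U_I$ be the subspace where all $(x_i,y_i)$ lie in $Q$, and define $Z_0$ likewise. With $\lambda=\min(1/|x|,\max(1,|y|))$, the homotopy $(\lambda^tx,\lambda^{-t}y)$ for $0\le t\le1$ retracts $\C^2$ onto $Q$ and preserves $xy$. So $Z$ is a deformation retract of $U_I$.

The function $xy$ is proper on $Q$ and on $Q_0$. Over a non-zero value its fibre in $Q$ is an annulus or a circle, which retracts onto the fibre $\{|x|=1\}$ in $Q_0$. Over $0$ both fibres are contractible. Hence the projections of $Z$ and $Z_0$ to $W$ are proper, and $Z_0\subset Z$ is a homotopy equivalence on every fibre. By proper base change it is an isomorphism in sheaf cohomology, which agrees with singular cohomology for semialgebraic sets.

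Finally, $Z_0$ is the space of all $(s,x)\in W\times D^I$ such that $\chi_i(s)=-1$ whenever $|x_i|<1$. The radial deformation $s_a\mapsto s_a|s_a|^{-t}$ preserves these conditions and retracts $Z_0$ onto $Y_I$.
\end{proof}

The pieces of $Y$ intersect as follows. For $\rho,\rho'\subset\tau$, and for a maximal face $\sigma$ of a subcomplex $\Sigma'\subset\Sigma$,
\begin{align}
 Y(\rho,\tau)\cap Y(\rho',\tau)&=Y(\rho\cap\rho',\tau),\label{eq:glue1}\\
 Y(\sigma,\sigma)\cap\bigcup_{\rho\in\Sigma'\setminus\{\sigma\}}Y(\rho,\rho)&=\bigcup_{\rho\subsetneq\sigma}Y(\rho,\sigma).\label{eq:glue2}
\end{align}
Indeed, both sides of \eqref{eq:glue2} consist of the points of $Y(\sigma,\sigma)$ with $|x_i|=1$ for some $i\in\sigma$. We call any family satisfying \eqref{eq:glue1} and \eqref{eq:glue2} a \emph{$\Sigma$-decomposition} of its union. Its members may be subcomplexes of a triangulated space. They may also be subcomplexes of a chain complex that are spanned by subsets of a fixed basis, in which case unions are read as sums.

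\begin{lemma}\label{lem:glue}
Consider a map between spaces, or a chain map from a complex to the singular chains on a space, that respects given $\Sigma$-decompositions. If it is a homology isomorphism on every piece, then it is a homology isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:glue1} and Mayer--Vietoris, it is a homology isomorphism on every union of pieces having the same second index. Now add the faces of $\Sigma$ in order of increasing size, using \eqref{eq:glue2} and Mayer--Vietoris at each step.
\end{proof}

\section{The cochain complex and its product}\label{sec:main}

Extend $\chi_1,\dots,\chi_n$ to a list $\chi_1,\dots,\chi_m\in M$ spanning $M\otimes\Q$. It defines an injection $\chi\colon N\to\Z^m$. We put
\[
 v_i=\chi(e_i)\quad(i\in[n]),\qquad \Gamma=\Z^m/\chi(N).
\]
For $\tau\in\Sigma$ let $\Gamma_\tau\subset\Gamma$ consist of the classes of those $g\in\Z^m$ for which the linear equations
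\begin{equation}\label{eq:Gamma-tau}
 \chi_i(\xi)=g^i+\tfrac12\qquad(i\in\tau)
\end{equation}
have a solution $\xi\in\R^r$. This subset is stable under $\Z^{[m]\setminus\tau}$, and $\Gamma_\tau\subset\Gamma_\sigma$ for $\sigma\subset\tau$. It is all of $\Gamma$ if the $\chi_i$ with $i\in\tau$ are linearly independent.

Let $\kk^\Gamma$ be the algebra of all functions $\Gamma\to\kk$. We let $z_a$ act on it by adding the $a$-th basis vector of $\Z^m$ to the argument. Consider
\[
 \tilde\KK=\kk^\Gamma\otimes\Z[t_1,\dots,t_n]\otimes\Lambda(w_1,\dots,w_m),\qquad |t_i|=2,\quad|w_a|=1,
\]
and write $\iota_a=\partial/\partial w_a$. We define a differential and a product on $\tilde\KK$ by
\begin{align}
 d&=\sum_a(z_a-1)\,w_a+\sum_{i,a}t_i\,D_a(v_i)\,\iota_a,\label{eq:d-general}\\
 c*c'&=\mu\prod_{a\ge b}\Bigl(1+\sum_i t_i\,C_{ab}(v_i)\,\iota_a\otimes\iota_b\Bigr)(c\otimes c').\label{eq:star-general}
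\end{align}
Here $z_a'$ and $z_a''$ act on the first and second factor, and
\[
 \mu(f\,t^\alpha w_A\otimes f'\,t^\beta w_{A'})=(z_{A'}f)\,f'\;t^{\alpha+\beta}w_Aw_{A'},
 \qquad z_{A'}=\prod_{a\in A'}z_a .
\]
Finally, let
\begin{equation}\label{eq:K-general}
 \KK=\bigoplus_{\sigma\in\Sigma}\ \bigoplus_{\supp\alpha=\sigma}\ \bigoplus_{A\subset[m]\setminus\sigma}\kk^{\Gamma_\sigma}\,t^\alpha w_A .
\end{equation}
We regard $\KK$ as a quotient of $\tilde\KK$ by restricting functions and discarding all other monomials.

\begin{theorem}\label{thm:main}
The differential \eqref{eq:d-general} and the product \eqref{eq:star-general} descend to $\KK$ and satisfy the Leibniz rule. For every acyclic cluster variety $X$ and every commutative ring $\kk$ there is an isomorphism of graded $\kk$-algebras
\[
 H^*(X;\kk)\cong H^*(\KK,*).
\]
\end{theorem}

We prepare the proof with two lemmas. The first identifies $\KK$ as a dual complex, and the second replaces $Y$ by a space in which the equations $\chi_i=-1$ have become coordinate hyperplanes.

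Apply Section~\ref{sec:tate} to $v_1,\dots,v_n$. The dga
\[
 \tilde\CC=\Z[\Gamma]\otimes_{G([n],[m])}F([n],[m])
\]
has the basis $\gamma\,\theta^{(\alpha)}\epsilon_A$ with $\gamma\in\Gamma$. It inherits the diagonal $\Delta$, with $\Delta\gamma=\gamma\otimes\gamma$. For $\sigma\subset\tau\in\Sigma$ the pair $(\sigma,[m]\setminus\tau)$ is admissible, because $v_i^j=b_{ij}=0$ for $i,j\in\tau$. Hence
\[
 \CC(\sigma,\tau)=\Z[\Gamma_\tau]\otimes_{G(\sigma,[m]\setminus\tau)}F(\sigma,[m]\setminus\tau)
\]
is a subcomplex of $\tilde\CC$ closed under $\Delta$. It is spanned by the basis elements with $\gamma\in\Gamma_\tau$, $\supp\alpha\subset\sigma$ and $A\cap\tau=\emptyset$. This description shows that the $\CC(\sigma,\tau)$ form a $\Sigma$-decomposition of their sum $\CC$.

\begin{lemma}\label{lem:dual}
We have $\Hom(\tilde\CC,\kk)=\tilde\KK$ and $\Hom(\CC,\kk)=\KK$. The transposes of $d$ and $\Delta$ are \eqref{eq:d-general} and \eqref{eq:star-general}.
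\end{lemma}

\begin{proof}
Let $f\,t^\alpha w_A$ take the value $f(\gamma)$ on $\gamma\,\theta^{(\alpha)}\epsilon_A$ and vanish on basis elements with other indices $\alpha$, $A$. This gives the first identification. The second follows since a basis element lies in $\CC$ exactly if $\sigma=\supp\alpha$ is in $\Sigma$ and the element lies in $\CC(\sigma,\sigma)$.

The transposes of $\partial/\partial\epsilon_a$, of $\partial_i=\partial/\partial\theta_i$ and of left multiplication by $\epsilon_a$ are $w_a$, $t_i$ and $\iota_a$. So \eqref{eq:dF} gives \eqref{eq:d-general}.

Let $\Delta_0$ be the algebra map obtained from $\Delta$ by omitting the terms $\omega_i$. Its transpose is $\mu$, and
\[
 \Delta x=\sum_\beta\frac{(-\omega)^\beta}{\beta!}\,\Delta_0(\partial^\beta x)
\]
in multi-index notation. Since $\epsilon_a'\epsilon_b''\cdot(x\otimes y)=(-1)^{|x|}\epsilon_ax\otimes\epsilon_by$, multiplication by $-\epsilon_a'\epsilon_b''$ has transpose $\iota_a\otimes\iota_b$. The transpose of $\Delta$ is therefore
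\[
 \mu\,\exp\Bigl(\sum_i\sum_{a\ge b}t_i\,C_{ab}(v_i)\,\iota_a\otimes\iota_b\Bigr).
\]
This equals \eqref{eq:star-general} because the operators $\iota_a\otimes\iota_b$ commute and square to zero.
\end{proof}

Write $L=\R^r/N=(S^1)^r$, and let $T^\sigma\subset L$ be the coordinate subtorus given by $\sigma\subset[n]$. The torus $L$ acts freely on $\hat L=\R^m/\chi(N)$ via $\chi$, and
\[
 j\colon L\to\hat L,\qquad \xi\mapsto\chi(\xi)-(\tfrac12,\dots,\tfrac12)
\]
is an equivariant embedding. For $\tau\in\Sigma$ and $S=[m]\setminus\tau$ put
\[
 L_\tau=Y(\emptyset,\tau)\subset L,\qquad
 \hat L_\tau=\Gamma_\tau+\R^S=\Gamma_\tau\times_{\Z^S}\R^S\subset\hat L .
\]
Both are $T^\tau$-stable, and $Y(\sigma,\tau)=L_\tau\times_{T^\sigma}D^\sigma$. We define similarly
\[
 \hat Y(\sigma,\tau)=\hat L_\tau\times_{T^\sigma}D^\sigma\subset\hat L\times_{T^{[n]}}D^n,
\]
where the missing disc coordinates are set equal to $1$. These closed subanalytic sets can be triangulated simultaneously. They satisfy \eqref{eq:glue1} and \eqref{eq:glue2} for the same reason as the pieces of $Y$. So they form a $\Sigma$-decomposition of their union $\hat Y$.

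\begin{lemma}\label{lem:thicken}
The map $j$ induces a homology isomorphism $Y\to\hat Y$.
\end{lemma}

\begin{proof}
The preimage of $j(L)$ in $\R^m$ is an affine subspace $V$, and that of $j(L_\tau)$ is $V\cap(\Z^\tau\times\R^S)$. By \eqref{eq:Gamma-tau}, the preimage of $\hat L_\tau$ is the union of those affine spaces $\{g\}\times\R^S$ with $g\in\Z^\tau$ that meet $V$. Each of them meets $V$ in an affine space. Hence the inclusion of preimages is a homotopy equivalence. Passing to quotients by the free actions of $N$ and then $T^\sigma$, we see that $L_\tau/T^\sigma\to\hat L_\tau/T^\sigma$ is a homotopy equivalence. The pieces $Y(\sigma,\tau)$ and $\hat Y(\sigma,\tau)$ are polydisc bundles over these spaces, so Lemma~\ref{lem:glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemma~\ref{lem:dual}. For an admissible pair $(\sigma,S)$ let
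\[
 E(\sigma,S)=\R^S\times_{\R^\sigma}D^\sigma,
\]
where $\xi\in\R^\sigma$ translates $\R^S$ by $\sum\xi_iv_i$ and rotates the $i$-th disc through $2\pi\xi_i$. This is a polydisc bundle over a vector space, hence contractible. The translation action of $\Z^S$ factors through $G(\sigma,S)$. Thus $C(E)$ and $C(E)\otimes C(E)$ are acyclic systems. Lemma~\ref{lem:models} gives a morphism $\phi\colon F\to C(E)$ and a homotopy $h$ between $AW\circ\phi$ and $(\phi\otimes\phi)\circ\Delta$, where $AW$ is the Alexander--Whitney diagonal.

Now let $\sigma\subset\tau\in\Sigma$ and $S=[m]\setminus\tau$. Abbreviating $G=G(\sigma,S)$ and $E=E(\sigma,S)$, we have $\hat Y(\sigma,\tau)=\Gamma_\tau\times_GE$. So $\phi$ induces a map
\begin{equation}\label{eq:piece}
 \CC(\sigma,\tau)\to C\bigl(\hat Y(\sigma,\tau)\bigr).
\end{equation}
We claim that it is a quasi-isomorphism. Every $G$-orbit in $\Gamma_\tau$ has the stabilizer $G_0=\ker(G\to\Gamma)$. The group $G$ acts properly on $E$. An element of $G_0$ having a fixed point is represented by a vector in $\chi(N)\cap\chi(\R^\sigma)=\chi(\Z^\sigma)$, and is therefore trivial. Hence $C(E)$ is a free $\Z[G_0]$-resolution of $\Z$. By Lemma~\ref{lem:tate}, so is $F(\sigma,S)$. It follows that $\phi$ induces a homotopy equivalence $F(\sigma,S)_{G_0}\to C(E/G_0)$. The map \eqref{eq:piece} is a direct sum of copies of it, one for each orbit, which proves the claim.

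For the largest pair $([n],[m])$, the maps $\phi$ and $h$ induce maps defined on all of $\tilde\CC$. By naturality they restrict to a chain map $\Phi\colon\CC\to C(\hat Y)$ extending the maps \eqref{eq:piece}, and to a homotopy $\CC\to C(\hat Y)\otimes C(\hat Y)$ between $AW\circ\Phi$ and $(\Phi\otimes\Phi)\circ\Delta$. By Lemma~\ref{lem:glue}, $\Phi$ is a quasi-isomorphism. Both complexes are free, so it is a homotopy equivalence. Dualizing and using Lemma~\ref{lem:dual}, we get an algebra isomorphism $H^*(\hat Y;\kk)\to H^*(\KK,*)$. Lemma~\ref{lem:thicken} and Proposition~\ref{prop:model} complete the proof.
\end{proof}

\section{Really full rank}\label{sec:rfr}

In this section and the next, $\tilde B$ has really full rank. We take $m=r$ and let $\chi_1,\dots,\chi_r$ be a basis of $M$. Then $\Gamma_\tau=\Gamma=0$ for all $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
All $z_a$ act trivially. So $D_a(v)$ becomes $v^a$, while $C_{ab}(v)$ becomes $v^av^b$ for $a>b$ and $\binom{v^a}2$ for $a=b$. If we identify $w_a$ with $\chi_a$, then \eqref{eq:d-general}--\eqref{eq:K-general} turn into \eqref{eq:K-intro} and \eqref{eq:star-intro}, and Theorem~\ref{thm:main} applies. The product is associative already on $\KK$: in $\tilde\CC$ the $\epsilon_a$ are primitive and $\omega_i$ is bilinear in them, so that $\Delta$ is coassociative.
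\end{proof}

Additively, $\KK$ can be replaced by a complex of finite rank. For $I\in\Sigma$ put
\[
 t_I=\prod_{i\in I}t_i,\qquad
 M_I=\{\,w\in M:w(e_i)=0\text{ for }i\in I\,\}\big/\langle\chi_i:i\in I\rangle .
\]
Then $\GG=\bigoplus_{I\in\Sigma}t_I\,\Lambda M_I\otimes\kk$ is a subcomplex of $\KK$. The component of its differential from $I$ to $I\cup\{j\}$ is the contraction $\iota(e_j)$, that is, the residue along $x_j=0$. Over $\C$ this is, up to signs and notation, the Gysin complex of \cite{LS2}.

\begin{proposition}\label{prop:gysin}
The inclusion $\GG\subset\KK$ is a quasi-isomorphism. Hence $H^*(X;\kk)\cong H^*(\GG)$ as graded $\kk$-modules.
\end{proposition}

\begin{proof}
Filter both complexes by the size of the support of the monomial in the $t_i$. Let $u_i\in M$ be the character $x_i$. The lattice $M/\langle\chi_i:i\in I\rangle$ is the direct sum of $M_I$ and the span of the $u_i$ with $i\in I$. So the summand with support $I$ in the associated graded complex of $\KK$ is
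\[
 \Lambda M_I\otimes\kk\otimes\bigotimes_{i\in I}\bigl(t_i\Z[t_i]\otimes\Lambda(u_i)\bigr),\qquad du_i=t_i .
\]
Each factor in the last product is the direct sum of $\Z t_i$ and a contractible complex. Thus the inclusion is a quasi-isomorphism on associated graded complexes.
\end{proof}

We give the $t_i$ and the elements of $M$ weight $1$. The differential preserves weight. For $\kk=\Z$, let $H^{k,s}$ be the part of $H^k(\GG)$ of weight $s$, so that $H^k(X;\Z)\cong\bigoplus_sH^{k,s}$. The ranks of these groups are the mixed Hodge numbers of $X$ \cite{LS2}. For the ranks, the following symmetry is due to Lam and Speyer \cite{LS1}.

\begin{corollary}\label{cor:symmetry}
If $B$ is skew-symmetric, then $H^{k,s}\cong H^{k+r-2s,\,r-s}$ as abelian groups for all $k$ and $s$.
\end{corollary}

\begin{proof}
The complex $\GG$ is defined for any \emph{datum} $(M;\chi_i;e_i)$. By this we mean a lattice of rank $r$, part of a basis of it and part of a basis of its dual, such that $\chi_j(e_i)=b_{ij}$.

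We first show that the groups $H^{k,s}$ only depend on $B$ and $r$. Choose $u_i\in M$ with $u_i(e_j)=\delta_{ij}$. Extend the $e_i$ by zero to $M\oplus\Z^n$, and let $f_1,\dots,f_n$ be the basis of $\Z^n$. The elements
\[
 \chi_i,\qquad u_i+f_i,\qquad \chi_a-\sum_i\chi_a(e_i)(u_i+f_i)\qquad(i\le n<a)
\]
form a basis on which the values of the $e_i$ are determined by $B$. So any two data become isomorphic after adding $\Z^n$. Adding one copy of $\Z$ replaces $H^{k,s}$ by $H^{k,s}\oplus H^{k-1,s-1}$. The claim follows by induction on $s$ and cancellation for finitely generated abelian groups.

Let $\nu_i=\chi_i\wedge\iota(e_i)$ be the derivation of $\Lambda M$ induced by the endomorphism $\chi_i\otimes e_i$ of $M$. Multiplication by $\bigwedge_{i\in I}\chi_i$ identifies $t_I\Lambda M_I$ with the image of $\prod_{i\in I}\nu_i$. Weight becomes exterior degree, and the differential from $I$ to $I\cup\{j\}$ becomes $\pm\nu_j$, with a sign depending only on $I$ and $j$.

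Since $B$ is skew-symmetric, $(N;-e_i;\chi_i)$ is again a datum. Its endomorphisms are the negative transposes of the $\chi_i\otimes e_i$, and these have trace zero. Hence the isomorphisms $\Lambda^sM\cong\Lambda^{r-s}N$ given by a volume element intertwine the two families of derivations. They identify the two complexes, preserving $I$ and replacing weight $s$ by $r-s$. As $k=s+|I|$, the corollary follows.
\end{proof}

\section{Removing the twist}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:untwisted}]
We work over $\Z[\frac12]$. Let $T$ be the automorphism of $F\otimes F$ exchanging the factors. Define a multiplicative map $\bar\Delta\colon F\to F\otimes F$ by letting it agree with $\frac12(\Delta+T\Delta)$ on the generators $z_a$, $\epsilon_a$ and $\theta_i$. As before, divided powers cause no further denominators. The maps $\Delta$ and $T\Delta$ coincide on the group ring, and $d\theta_i$ is linear in the $\epsilon_a$. So $\bar\Delta$ agrees with $\frac12(\Delta+T\Delta)$ also on the differentials of the generators, and it is a morphism of systems. Lemma~\ref{lem:models} applies to it just as to $\Delta$. The proof of Theorem~\ref{thm:main} therefore shows that the transpose of $\bar\Delta$ induces the cup product.

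In $\tilde\CC$ the $\epsilon_a$ are primitive cycles, and
\[
 \bar\Delta\theta_i=\theta_i'+\theta_i''-\frac12\sum_{a>b}v_i^av_i^b\,(\epsilon_a'\epsilon_b''+\epsilon_a''\epsilon_b').
\]
The terms with $a=b$ have cancelled. Consequently
\[
 \bar\theta_i=\theta_i+\frac12\sum_{a>b}v_i^av_i^b\,\epsilon_a\epsilon_b
\]
is primitive for $\bar\Delta$, and $d\bar\theta_i=d\theta_i$. Let $\Psi$ be the dga automorphism of $\tilde\CC$ that fixes the $\epsilon_a$ and sends $\theta_i$ to $\bar\theta_i$. It satisfies $\bar\Delta\Psi=(\Psi\otimes\Psi)\Delta_0$. Since $\bar\theta_i-\theta_i$ only involves indices in the support of $v_i$, both $\Psi$ and its inverse preserve every $\CC(\sigma,\tau)$. The transpose of $\Psi$ is thus an automorphism of the complex $\KK$ that carries the product dual to $\bar\Delta$ to the ordinary one.
\end{proof}

\section{Examples}\label{sec:examples}

As before, $u_a\in M$ denotes the character $x_a$.

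\begin{example}\label{ex:kronecker}
Consider the quiver with two vertices and $b\ge1$ arrows, with principal coefficients. We use the ordered basis
\[
 w_1=\chi_1=u_3-bu_2,\qquad w_2=\chi_2=u_4+bu_1,\qquad u_1,\qquad u_2
\]
of $M$. Then $v_1=(0,b,1,0)$ and $v_2=(-b,0,0,1)$. The relations in $\KK$ are $t_1t_2=t_1w_1=t_2w_2=0$, and
\[
 du_i=t_i,\qquad dw_1=-b\,t_2,\qquad dw_2=b\,t_1 .
\]
The complex $\GG$ is the map $\Lambda M\to t_1\Lambda M_{\{1\}}\oplus t_2\Lambda M_{\{2\}}$. It is surjective except in weight $2$, where the cokernel is cyclic of order $b$ with generator $t_1u_2$. The integral cohomology groups in degrees $0,\dots,4$ are therefore
\[
 \Z,\qquad\Z^2,\qquad\Z^2,\qquad\Z^2\oplus\Z/b,\qquad\Z .
\]

Now let $b=2$ and $\kk=\Z/2$, as in Example~\ref{ex:intro}. The complex $\KK$ splits according to the monomials in $w_1$ and $w_2$. One reads off the following basis of its cohomology:
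\[
\begin{array}{c|l}
 0&1\\
 1&w_1,\quad w_2\\
 2&w_1w_2,\quad w_1u_1,\quad w_2u_2\\
 3&w_1w_2u_1,\quad w_1w_2u_2,\quad t_1u_2\\
 4&w_1w_2u_1u_2
\end{array}
\]
For the ordinary product, $H^1\cdot H^2$ is spanned by $w_1w_2u_1$ and $w_1w_2u_2$. The only non-zero twisting terms are $q_{11}=t_2$ and $q_{22}=t_1$. Hence
\[
 w_2*w_1u_1=w_1w_2u_1,\qquad w_1*w_2u_2=w_1w_2u_2,\qquad w_2*w_2u_2=t_1u_2,
\]
and the cup product $H^1\otimes H^2\to H^3$ is surjective.
\end{example}

\begin{example}
Let $X$ be the variety of Example~\ref{ex:kronecker} with $b=2$. We show that the ordinary product gives the wrong ring for $X\times X$ over $\Z$. Consider the following property of a graded ring: some non-zero product of two torsion elements of degree $3$ lies in $H^1\cdot H^5$.

Let $s\in H^3(X;\Z)$ be the torsion class $t_1u_2$, let $y\in H^1(X;\Z)$ be the class $w_2-2u_1$, and let $c\in H^2(X;\Z/2)$ be the class $w_2u_2$. The integral Bockstein $\beta$ sends $c$ to $s$, and we have just seen that $yc$ is the reduction of $s$. Hence
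\[
 (y\times1)\,\beta(c\times c)=\beta(yc\times c)=s\times s,
\]
which is non-zero by the K\"unneth theorem. So $H^*(X\times X;\Z)$ has the property.

The ordinary product, on the other hand, preserves weight. The only group $H^{k,l}$ of $X$ with $k\ne l$ that does not vanish is $H^{3,2}=\Z/2$. By the K\"unneth theorem, the torsion in degree $3$ of $X\times X$ has weight $2$, all of $H^1$ has weight $1$, and $H^{5,3}=0$. So $H^1\cdot H^5$ contains no non-zero element of weight $4$, and the property fails.
\end{example}

\begin{example}
The surface $x_1x_1'=1+x_2^b$ with $b\ge2$ has full rank, but not really full rank. With $\chi_1=bu_2$ and $\chi_2=u_1$ we get $\Gamma=\Z/b$ and $d=(z_1-1)w_1+t_1\iota_2$. The multiples of $t_1w_2$ and $t_1^2$ span an acyclic subcomplex of $\KK$. The quotient consists of five copies of $\kk^\Gamma$, on the monomials $1$, $w_1$, $w_2$, $w_1w_2$ and $t_1$. Its cohomology is $\kk$, $\kk$, $\kk^b$ in degrees $0$, $1$, $2$. This agrees with the fact that $Y$ is a $2$-torus with $b$ discs attached along parallel circles.
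\end{example}

\section{Concluding remarks}

\subsection{Rational coefficients}
If $\tilde B$ does not have full rank, then $\Gamma$ is infinite. The rational Betti numbers can nevertheless be read off from a finite complex, by the usual weight argument. For $I\in\Sigma$ let $O_I=L_I/T^I$, a finite and possibly empty union of translated subtori of $(S^1)^{[r]\setminus I}$.

\begin{proposition}
For every acyclic cluster variety, $H^*(X;\Q)$ is additively the cohomology of $\bigoplus_{I\in\Sigma}H^{*-2|I|}(O_I;\Q)$. Up to sign, the differential from $I$ to $I\cup\{i\}$ is restriction to $S^1\times O_{I\cup\{i\}}\subset O_I$ followed by integration over the circle.
\end{proposition}

\begin{proof}
Filter $Y$ by the unions of the pieces $Y(I,I)=D^I\times O_I$ with $|I|\le p$. By \eqref{eq:glue2}, the stated complex is the first page of the associated spectral sequence. Choose a torsion point in every component of every $O_I$, and an odd $\ell>1$ congruent to $1$ modulo their orders. The map raising all coordinates to the $\ell$-th power preserves $Y$ and its filtration. It acts on the summand $H^k(O_I;\Q)$ by $\ell^{|I|+k}$. The differential $d_e$ changes $|I|+k$ by $1-e$, so it vanishes for $e\ge2$.
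\end{proof}

\subsection{Higher structure}
Lemma~\ref{lem:models} compares the two diagonals only up to homotopy. We do not claim that $(\KK,*)$ is quasi-isomorphic to the singular cochains on $X$ as a dga, and for $\Gamma\ne0$ we only assert associativity in cohomology. In particular, Theorem~\ref{thm:main} makes no statement about Massey products.

\end{document}
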